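\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{sl}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Deformations of the Melikian algebra via $G_2$]
{Deformations of the restricted Melikian algebra via its subalgebra of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

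\begin{abstract}
We give a short proof of Viviani's theorem that five squaring cocycles form a basis
of the infinitesimal deformations of the restricted Melikian algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the restricted Melikian algebra \cite{MEL}, a simple Lie algebra of
dimension $125$ over a field $F$ of characteristic $5$. In characteristic at least
$5$, the classical simple Lie algebras are rigid (Rudakov \cite{RUD}), whereas the
restricted ones of Cartan type have non-trivial infinitesimal deformations (Viviani
\cite{VIV1,VIV2}). The case of $M$ is the subject of \cite{VIV3}, whose main result
reads as follows in the notation of Section 2.

\begin{theo}[Viviani]\label{main}
The classes of $\Sq(1)$, $\Sq(D_1)$, $\Sq(D_2)$, $\Sq(\ti D_1)$, $\Sq(\ti D_2)$ form
a basis of $H^2(M,M)$.
\end{theo}

The proof in \cite{VIV3}, the only one known to us, passes through a chain of
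Hochschild--Serre spectral sequences and ends with a degree by degree computation of
the invariant second cohomology of $M_{\geq1}$. That paper also records a referee's
suggestion to reduce the problem to the corresponding computation for the contact
algebra $K(5)$.

Our proof needs no spectral sequence and neither of these computations. It rests on a
$14$-dimensional simple subalgebra $\g\subset M$. By a Casimir argument, $\g$ lifts to
every infinitesimal deformation of $M$. As a $\g$-module, $M$ is generated by its
two-dimensional top component, with very few relations. It turns out that a
deformation is trivial as soon as this component lifts too, and that the lifting
imposes at most five linear conditions. As in \cite{VIV3}, Kuznetsov's theorem
$H^1(M,M)=0$ comes out along the way.

The link between $M$ and $G_2$ is due to Kuznetsov \cite{KUZ2}, and the inclusion
$\g\subset M$ appears in the work of Grozman and Leites \cite{GL}. The Casimir argument
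is the classical proof of Whitehead's lemma (see \cite{CE}), and Lemma \ref{extend} is
modelled on the usual presentation of a finite-dimensional highest weight module. The
first of the three test pairs in Section 3 is taken from \cite{VIV3}. Apart from
textbook material, we assume only that $M$ is a Lie algebra and that squaring produces
cocycles.

Section 2 sets up the notation and the properties of $\g$. Section 3 shows that the
five classes are independent and divides the bound $\dim H^2(M,M)\leq5$ into four
steps, which occupy Sections 4--7.

\section{Notations}

\subsection{The algebra $M$}

Let $F$ be any field of characteristic $5$. Let $A=F[x_1,x_2]/(x_1^5,x_2^5)$, with
homogeneous components $A_0,\dots,A_8$. Let $W=AD_1\oplus AD_2$ be its Lie algebra of
derivations, where $D_i=\partial/\partial x_i$, and let $\ti W$ be a second copy of
the $A$-module $W$. Put $\dv(f_1D_1+f_2D_2)=D_1f_1+D_2f_2$ and
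$H_f=D_1(f)D_2-D_2(f)D_1$. Then $M=A\oplus W\oplus\ti W$, where $W$ is a subalgebra
and, for $f,g\in A$ and $X,Y\in W$,
\begin{gather*}
[X,f]=X(f)-2\dv(X)f,\qquad [X,\ti Y]=\ti{[X,Y]}+2\dv(X)\ti Y,\qquad [f,\ti X]=fX,\\
[\ti X,\ti Y]=X(x_1)Y(x_2)-X(x_2)Y(x_1),\qquad [f,g]=2(f\ti H_g-g\ti H_f)
\end{gather*}
(see \cite[Section 4.3]{STR}). The algebra is graded, in degrees $-3$ to $23$, by
$$M_{3k-3}=A_kD_1+A_kD_2,\qquad M_{3k-2}=A_k,\qquad M_{3k-1}=A_k\ti D_1+A_k\ti D_2.$$
We shall use the elements
$$E=x_1D_1+x_2D_2,\qquad \xi=x_2\ti D_1\in M_2,\qquad \omega=x_1^4x_2^4\in M_{22},
\qquad v_i=\omega\ti D_i\in M_{23}.$$

The subalgebra $\n=M_{<0}$ has basis $\ti D_1,\ti D_2,1,D_1,D_2$, with
$[\ti D_1,\ti D_2]=1$ and $[1,\ti D_i]=D_i$, and its center is $M_{-3}$. The operators
$\ad D_i$ differentiate the coefficients in each of the three summands of $M$. Since
moreover $[\ti D_1,v_2]=\omega$ and $[\omega,\ti D_i]=\omega D_i$, we get
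\begin{equation}\label{ends}
M^{\n}=M_{-3},\qquad U(\n)M_{23}=M.
\end{equation}

\subsection{The action of $M_0$}

With respect to the torus $T=\langle x_1D_1,x_2D_2\rangle$, the elements
$x^a=x_1^{a_1}x_2^{a_2}$, $x^aD_i$, $x^a\ti D_i$ have respective weights
\begin{equation}\label{weights}
a-(2,2),\qquad a-\epsilon_i,\qquad a-\epsilon_i+(2,2)\qquad\text{in }\mathbb F_5^2,
\end{equation}
where $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$. We have $M_0=FE\oplus\s$, where $\s$
is spanned by $e_+=x_1D_2$, $e_-=x_2D_1$ and $h=x_1D_1-x_2D_2$. The element $E$ acts
on $M_d$ as the scalar $2d$. In $M_{23}$, the vector $v_2$ has highest $h$-weight $1$,
and $[e_-,v_2]=-v_1$.

For $0\leq k\leq4$ let $S^k$ be the $\s$-module $A_k$. It is absolutely simple and
self-dual, and $S^k\otimes S^1\cong S^{k+1}\oplus S^{k-1}$ for $1\leq k\leq 3$.
Multiplication into $A_8$ shows that $A_{8-k}\cong S^k$. As $\s$ is divergence free,
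$M_{3k-3}\cong M_{3k-1}\cong A_k\otimes S^1$ for every $k$. This gives the following
table, in which the degrees are grouped by their residue modulo $5$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
d&-3&2&7&12&17&22\\
M_d&S^1&S^2\oplus S^0&S^3&S^4\oplus S^2&S^3\oplus S^1&S^0\\ \hline
d&-2&3&8&13&18&23\\
M_d&S^0&S^3\oplus S^1&S^4\oplus S^2&S^3&S^2\oplus S^0&S^1\\ \hline
d&-1&4&9&14&19&\\
M_d&S^1&S^2&S^4\otimes S^1&S^4\oplus S^2&S^1&
\end{array}
\end{equation}

\subsection{The subalgebra $\g$}

For $\ell,\ell'\in A_1=M_1$ we have
\begin{equation}\label{gplus}
[x_1,x_2]=-2\ti E,\qquad[\ell,\ti E]=\ell E,\qquad
[\ell E,\ell']=\ell\ell'-6\ell\ell'=0.
\end{equation}
So $M_1$ generates the subalgebra $\g_{>0}=M_1\oplus F\ti E\oplus A_1E$, while $M_{-1}$
generates $\n$, and $[M_1,M_{-1}]=M_0$. By the Jacobi identity, the $14$-dimensional
space
$$\g=\n\oplus M_0\oplus\g_{>0}$$
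is stable under $\ad M_{\pm1}$. Hence it is the subalgebra generated by $M_{\pm1}$. It
is of type $G_2$, but we need only the following facts.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] Every non-zero $\g$-submodule of $M$ contains $\g$. In particular $\g$ is
simple.
\item[(b)] Every $\g$-homomorphism $\g\to M$ is a multiple of the inclusion.
\item[(c)] The Lie algebra $M$ is generated by $\g$ and $\xi$.
\item[(d)] A derivation of $M$ that vanishes on $\g$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\n$ acts nilpotently, such a submodule meets $M^\n=M_{-3}$, and so contains
this simple $M_0$-module. It then contains $\sum_i[D_i,x_iE]=3E$, hence
$\g_d=[E,\g_d]$ for $d\neq0$, hence also $M_0$.

(b) Such a map preserves $M^\n=M_{-3}$ and acts there as a scalar. As $\g$ is simple,
$M_{-3}$ generates it as a module.

(c) The subalgebra they generate contains $M_2$, which is the sum of $F\ti E$ and of
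the simple $M_0$-module containing $\xi$. So it contains
$x_i^2D_i=[x_i,x_i\ti D_i]$. Starting from $1$, the formula
$[x_i^2D_i,x^a]=(a_i+1)x_ix^a$ shows that it contains $A$. Thus it contains
$[x_1,\omega]=v_2$, then $M_{23}$, and then $M$ by \eqref{ends}.

(d) Such a derivation $\delta$ commutes with $\ad\g$. Since
$[\n,\xi]\subset M_{\leq1}\subset\g$, we have $\delta\xi\in M^\n=M_{-3}$. But
$\delta\xi$ has weight $(1,3)$, which does not occur in $M_{-3}$. So $\delta\xi=0$, and
(c) applies.
\end{proof}

\subsection{Cocycles and squaring}

The coboundary of a linear map $g\colon M\to M$ is
$\dd g(x,y)=[x,gy]+[gx,y]-g[x,y]$. A cocycle is an alternating bilinear map
$\phi\colon M\times M\to M$ such that
\begin{equation}\label{cocycle}
\sum_{\text{cyclic}}\bigl([x,\phi(y,z)]-\phi([x,y],z)\bigr)=0.
\end{equation}
Equivalently, $[x,y]+\eps\phi(x,y)$ defines a Lie algebra $M_\phi=M\oplus\eps M$ over
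$F[\eps]/(\eps^2)$. The homogeneous components of a cocycle, for any grading of $M$,
are cocycles.

For $y\in M$, Gerstenhaber's squaring operation \cite{GER} gives the cocycle
$$\Sq(y)(x,x')=\sum_{k=1}^{4}\frac{[(\ad y)^kx,(\ad y)^{5-k}x']}{k!\,(5-k)!}.$$

We shall also use a standard fact about modules $N,N'$ over a Lie algebra
$\mathfrak l$. If a central element of $U(\mathfrak l)$ kills $N$ and is invertible on
$N'$, then $\Ext^*_{\mathfrak l}(N,N')=0$.

\section{Strategy of the proof}

We begin with the lower bound.

\begin{pro}\label{indep}
The five classes of Theorem \ref{main} are linearly independent.
\end{pro}

\begin{proof}
There is a second $\Z$-grading on $M$, in which $x_1,D_2,\ti D_2$ count $+1$ and
$x_2,D_1,\ti D_1$ count $-1$. The five basis elements $y$ of $\n$ have distinct
bidegrees, and the bidegree of $\Sq(y)$ is five times that of $y$. So it suffices to
show that none of the five cocycles is a coboundary.

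Let $\{i,j\}=\{1,2\}$ and $\sigma=[\ti D_i,\ti D_j]=\pm1$. We compute
\begin{align*}
\ad\ti D_i:\quad& x_iD_j\mapsto\ti D_j\mapsto\sigma\mapsto-\sigma D_i\mapsto0,\\
& x_i\ti D_j\mapsto\sigma x_i\mapsto-\sigma x_iD_i\mapsto\sigma\ti D_i\mapsto0;\\
\ad 1:\quad& x_1\ti D_1\mapsto x_1D_1\mapsto2\mapsto0,\\
& x_1^2\ti D_1\mapsto x_1^2D_1\mapsto4x_1\mapsto3\ti D_2\mapsto3D_2.
\end{align*}
These chains give the first two of the following values, and differentiation gives the
third:
\begin{gather*}
\Sq(\ti D_i)(x_iD_j,x_i\ti D_j)=D_i,\qquad \Sq(1)(x_1\ti D_1,x_1^2\ti D_1)=3D_2,\\
\Sq(D_i)(x_i^2D_i,x_i^4D_i)=2D_i.
\end{gather*}
In each case the two arguments $x,x'$ commute, so the value of a coboundary on them
lies in $[x,M]+[x',M]$. This space is contained in $FD_j+M_{\geq-2}$ in the first case,
and in $M_{\geq-2}$ in the other two.
\end{proof}

For the upper bound we introduce three nested spaces of cocycles:
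\begin{align*}
Z_0&=\{\phi\in Z^2(M,M)\mid\phi(\g,\g)=0\},\\
Z_1&=\{\phi\in Z_0\mid\phi(M_0,M_{23})=0\},\\
Z_2&=\{\phi\in Z_1\mid\phi(M_1,M_{23})=0\}.
\end{align*}
Let $\HH_i$ be the image of $Z_i$ in $H^2(M,M)$. We prove the following statements.

\smallskip
\underline{STEP I}: $\HH_0=H^2(M,M)$ (Corollary \ref{step1}).

\underline{STEP II}: $\dim\HH_0/\HH_1\leq4$ (Proposition \ref{step2}).

\underline{STEP III}: $\dim\HH_1/\HH_2\leq1$ (Proposition \ref{step3}).

\underline{STEP IV}: $\HH_2=0$ (Proposition \ref{step4}).
\smallskip

Together they give $\dim H^2(M,M)\leq5$, which with Proposition \ref{indep} proves
Theorem \ref{main}. We also recover \cite[Prop.~2.2.13]{KUZ1}.

\begin{theo}[Kuznetsov]
$H^1(M,M)=0$.
\end{theo}

\begin{proof}
By Proposition \ref{whitehead} below, every derivation of $M$ agrees on $\g$ with an
inner one. Now apply Lemma \ref{basic}(d).
\end{proof}

\section{Step I: Reduction to cocycles vanishing on $\g$}

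\begin{pro}\label{whitehead}
$H^*(\g,M)=0$.
\end{pro}

\begin{proof}
The Killing form $\kappa$ of $\g$ satisfies
$\kappa(E,E)=2(2\cdot2^2+4^2+2\cdot6^2)=192\neq0$. Since $\g$ is simple, $\kappa$ is
non-degenerate. Its Casimir element $C\in U(\g)$ is central, kills the trivial module,
and has trace $\dim\g=14\neq0$ on $\g$. The kernel of $C$ on $M$ is therefore a
submodule not containing $\g$. It is zero by Lemma \ref{basic}(a), so $C$ is invertible
on $M$.
\end{proof}

\begin{cor}\label{step1}
$\HH_0=H^2(M,M)$.
\end{cor}

\begin{proof}
The restriction of a cocycle $\phi$ to $\g\times\g$ is the coboundary of a linear map
$\g\to M$. If $g$ is any linear extension of this map to $M$, then
$\phi-\dd g\in Z_0$.
\end{proof}

For $\phi\in Z_0$, the algebra $\g$ with its original bracket is a subalgebra of
$M_\phi$. Thus $M_\phi$ is a $\g$-module, an extension of $M$ by $\eps M\cong M$.

\begin{lem}\label{restricted}
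If $\phi\in Z_0$, then $(\ad D_i)^5=0$ on $M_\phi$, and $T$ acts diagonalizably on
$M_\phi$.
\end{lem}

\begin{proof}
Each of $(\ad D_i)^5$ and $(\ad x_iD_i)^5-\ad x_iD_i$ is an $F[\eps]$-linear derivation
of $M_\phi$ that vanishes modulo $\eps$ and vanishes on $\g$. So it has the form
$\eps\delta$, with $\delta$ a derivation of $M$ vanishing on $\g$. By Lemma
\ref{basic}(d), $\delta=0$.
\end{proof}

\section{Step II: The action of $M_0$ on the top component}

\begin{pro}\label{step2}
$\dim\HH_0/\HH_1\leq4$.
\end{pro}

\begin{proof}
For an $M_0$-module $N$, let $\mathcal E(N)\subset\Ext^1_{M_0}(M_{23},N)$ be the
subspace of extensions that split over $T$. It is additive in $N$. For $\phi\in Z_0$,
the $M_0$-submodule $M_{23}\oplus\eps M$ of $M_\phi$ defines a class in $\mathcal E(M)$,
by Lemma \ref{restricted}, and this class depends linearly on $\phi$. Suppose that it
vanishes, and let $v\mapsto v+\eps g(v)$ be a splitting. If we extend $g$ by zero on
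$M_{\leq22}$, then $\phi+\dd g\in Z_1$. It is therefore enough to prove that
$\dim\mathcal E(M)\leq4$.

The central element $E$ shows that $\mathcal E(M_d)=0$ unless $d\equiv3\pmod5$. The
Casimir element of $\s$ acts on $S^k$ as $k(k+2)$, which agrees with its value on
$M_{23}\cong S^1$ only for $k=1,2$. So only the summands $N\cong S^1$ and $N\cong S^2$
in the middle part of \eqref{table} can contribute.

Take an extension in $\mathcal E(N)$, and lift $v_2$ to a $T$-weight vector $\hat v$. If
$e_+\hat v=e_-^2\hat v=0$, then $\hat v$ and $e_-\hat v$ span a complementary submodule.
In general $e_+\hat v$ and $e_-^2\hat v$ lie in $N$ and have $h$-weights $3\equiv-2$ and
$-3\equiv2$. These weights do not occur in $S^1$, so $\mathcal E(S^1)=0$. In $S^2$ each
occurs once, and the lift $\hat v$ is unique because the weight $1$ does not occur. So
$(e_+\hat v,e_-^2\hat v)$ embeds $\mathcal E(S^2)$ linearly in a plane. There are two
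copies of $S^2$, one in $M_8$ and one in $M_{18}$, whence $\dim\mathcal E(M)\leq4$.
\end{proof}

\section{Step III: The action of $M_1$ on the top component}

\begin{pro}\label{step3}
$\dim\HH_1/\HH_2\leq1$.
\end{pro}

\begin{proof}
Let $\phi\in Z_1$. Identity \eqref{cocycle} on $M_0\times M_1\times M_{23}$ says that
$\phi$ restricts to an $M_0$-homomorphism
$$r_\phi\colon M_1\otimes M_{23}\cong S^2\oplus S^0\longrightarrow M.$$
Its image lies in degrees $d\equiv4\pmod5$. It has no component in $M_9$, because
$$\Hom_{\s}(S^1\otimes S^1,S^4\otimes S^1)=\Hom_{\s}(S^3\oplus S^1\oplus S^1,S^4)=0.$$
By \eqref{table}, only the components in $M_4$ and $M_{14}$ remain, and each varies in a
one-dimensional space. Since $Z_2$ is the kernel of $\phi\mapsto r_\phi$, it suffices to
show that the component in $M_4$ vanishes.

Let $\phi'$ be the part of $\phi$ of degree $-20$. Fix $v\in M_{23}$ and put
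$\delta=\phi'(\,\cdot\,,v)$, a map of degree $3$. Up to a scalar, multiplication is the
only $\s$-homomorphism $A_1\otimes A_1\to A_2$. Hence there is $u\in A_1$ with
\begin{equation}\label{mult}
\delta(\ell)=u\ell\qquad\text{for all }\ell\in M_1.
\end{equation}
If $y,y'$ have positive degrees of sum at most $5$, then $[y,v]$, $[y',v]$ and
$\phi'(y,y')$ vanish for reasons of degree. For such pairs \eqref{cocycle} becomes
\begin{equation}\label{leibniz}
\delta[y,y']=[\delta y,y']+[y,\delta y'].
\end{equation}
The next lemma gives $u=0$, as required.
\end{proof}

\begin{lem}\label{twenty}
Let $\delta$ be a linear map of degree $3$ that satisfies \eqref{mult}, and satisfies
\eqref{leibniz} whenever $y,y'$ have positive degrees of sum at most $5$. Then $u=0$.
\end{lem}

\begin{proof}
All polynomials below have degree at most $3$, so the truncation in $A$ plays no role.
Write $\delta(x_j\ti D_i)=2ux_j\ti D_i+\ti Y_{ji}$ with $Y_{ji}\in W$. Applying $\delta$
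to $[x_1,x_2\ti D_i]=[x_2,x_1\ti D_i]$ gives $x_1Y_{2i}=x_2Y_{1i}$, so $Y_{ji}=x_jY_i$
for some $Y_i\in M_0$. Applying $\delta$ to $[x_1,x_2]=-2\ti E$ gives
$\delta\ti E=2u\ti E$, that is, $x_1Y_1+x_2Y_2=0$. Hence, for some $c_1,c_2\in F$,
$$Y_1=x_2(c_2D_1-c_1D_2),\qquad Y_2=-x_1(c_2D_1-c_1D_2).$$
Put $m=c_1x_1+c_2x_2$. The derivation $\ad(mE)$ kills $M_1$ by \eqref{gplus}, and it
sends $x_j\ti D_i$ to $x_j(m\ti D_i-c_i\ti E)=\ti Y_{ji}$. After subtracting it, we may
assume that $\delta$ is multiplication by $2u$ on $M_2$.

Now take $P=x_1^2D_2=[x_1,x_1\ti D_2]$ and $X=x_1D_1+2x_2D_2$. Then $\delta P=3uP$ and
$[P,\ti X]=0$. Therefore
$$0=[3uP,\ti X]+[P,2u\ti X]=3\bigl(P(u)\ti X-X(u)\ti P\bigr)=-3x_1^3\ti H_u,$$
and $u=0$.
\end{proof}

\begin{rem}
The counterpart of this lemma in the arXiv version of \cite{VIV3} is the case $d=16$ of
Lemma 7.5. The equations marked $(*)$ there appear to omit the factor $-2$ in
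$[x_1,x_2]=-2\ti E$. With that factor restored, we find that the last relation of that
case reads $0=0$. Lemma \ref{twenty} obtains the vanishing from a different relation,
$[P,\ti X]=0$, which involves elements outside $\g$.
\end{rem}

\section{Step IV: Triviality of the remaining cocycles}

\begin{pro}\label{step4}
$\HH_2=0$.
\end{pro}

\begin{proof}
Let $\phi\in Z_2$. The inclusion $M_{23}\subset M_\phi$ is then an $M_0$-homomorphism
whose image is killed by $M_1$. By Lemma \ref{restricted} and Lemma \ref{extend} below,
it extends to a $\g$-homomorphism $M\to M_\phi$. By \eqref{ends} the extension has the
form $y\mapsto y+\eps g(y)$, and its equivariance means that
$$\phi(a,y)=g[a,y]-[a,gy]\qquad(a\in\g,\ y\in M).$$
Taking $y\in\g$, we see that $g|_\g$ is a $\g$-homomorphism, hence a scalar by Lemma
\ref{basic}(b). Subtracting this scalar from $g$ preserves the displayed identity, so
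we may assume $g(\g)=0$. Then $\phi+\dd g$ vanishes on $\g\times M$, and it is a
coboundary by Lemma \ref{relative} below.
\end{proof}

It remains to prove the two lemmas.

\begin{lem}\label{extend}
Let $N$ be a $\g$-module that has a finite filtration with all quotients isomorphic to
$M$, and on which $D_1^5$ and $D_2^5$ act as zero. Then every $M_0$-homomorphism
$s\colon M_{23}\to N$ with image killed by $M_1$ extends to a $\g$-homomorphism
$M\to N$.
\end{lem}

\begin{proof}
Let $w_i=(v_i,s(v_i))\in M\oplus N$. The span of $w_1,w_2$ is stable under
$M_0\oplus\g_{>0}$, so $\Gamma=U(\n)w_1+U(\n)w_2$ is a $\g$-submodule. It projects onto
$M$ by \eqref{ends}. We show that $\dim\Gamma\leq125$, so that $\Gamma$ is the graph of
the desired extension.

We first find three relations. The kernel $K$ of the bracket
$M_{-1}\otimes M_{23}\to M_{22}$ is isomorphic to $S^2$, with basis
$\ti D_1\otimes v_1$, $\ti D_2\otimes v_2$, $\ti D_1\otimes v_2+\ti D_2\otimes v_1$.
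Consider the $M_0$-homomorphism
$$\rho\colon K\to N,\qquad \sum y\otimes v\mapsto\sum y\cdot s(v).$$
Its image is killed by every $\ell\in M_1$, since
$$\ell\cdot\sum y\cdot s(v)=\sum[\ell,y]\cdot s(v)
=s\Bigl(\Bigl[\ell,\sum[y,v]\Bigr]\Bigr)=0.$$
If $\rho\neq0$, we may pass to a quotient of the filtration and then to a homogeneous
component. This yields a copy of $S^2$ that commutes with $M_1$ and lies in some $M_d$
with $d\equiv2\pmod5$. By \eqref{table}, $d=2$ or $d=12$. The first case is impossible,
as $[x_1,\ti X]=x_1X\neq0$ for $0\neq\ti X\in M_2$. In the second case the elements $X$
of this copy are divergence free, because $\dv$ maps $M_{12}$ equivariantly to
$A_4=S^4$. Then $X(x_i)=[X,x_i]=0$ for $i=1,2$, so $X=0$. Hence $\rho=0$. Writing $y_i$
for the action of $\ti D_i$, we obtain
$$y_1w_1=y_2w_2=0,\qquad y_1w_2=-y_2w_1=:w.$$

Now pass to the $\n$-module $\overline\Gamma=\Gamma/(D_1\Gamma+D_2\Gamma)$, on which
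$z=y_1y_2-y_2y_1$ commutes with $y_1$ and $y_2$. The relations give $y_iw=-zw_i$, and
therefore
$$zw=y_1y_2w-y_2y_1w=-z(y_1w_2-y_2w_1)=-2zw.$$
So $zw=0$, and $y_jy_iw=-zy_jw_i\in Fzw=0$. Since $\ti D_1,\ti D_2$ generate $\n$, the
five vectors $w_1,w_2,w,y_1w,y_2w$ span $\overline\Gamma$. By Nakayama's lemma they
generate $\Gamma$ over the local algebra $F[D_1,D_2]/(D_1^5,D_2^5)$. Thus
$\dim\Gamma\leq5\cdot25$.
\end{proof}

\begin{lem}\label{relative}
Every cocycle that vanishes on $\g\times M$ is a coboundary.
\end{lem}

\begin{proof}
Let $R$ be the space of these cocycles. We show that $\dim R\leq1$ and that $R$ contains
a non-zero coboundary.

By \eqref{cocycle}, every $\phi\in R$ is $\g$-equivariant. As $[\n,\xi]\subset\g$ and
$[e_-,\xi]=0$, the map $\phi(\xi,\cdot\,)$ commutes with $\n$ and with $e_-$. So
$\phi(\xi,v_2)=0$ implies $\phi(\xi,M)=0$, by \eqref{ends}. This in turn implies $\phi=0$
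by Lemma \ref{basic}(c), since \eqref{cocycle} shows that $\{x\mid\phi(x,M)=0\}$ is a
subalgebra. Thus $\phi$ is determined by the single vector $\phi(\xi,v_2)$.

This vector commutes with $\ti D_2$, as $v_2$ does, and has weight $(1,3)+(1,0)=(2,3)$.
We list the basis of that weight space given by \eqref{weights}, together with the
brackets with $\ti D_2$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
y&x_2^2\ti D_2&x_1x_2\ti D_1&x_1^4&x_1^2x_2^4D_2&x_1^3x_2^3D_1\\ \hline
{[y,\ti D_2]}&0&x_1x_2&x_1^4D_2&4x_1^2x_2^3\ti D_2&
2x_1^3x_2^2\ti D_1+x_1^2x_2^3\ti D_2
\end{array}$$
The last four brackets are independent. Hence $\phi(\xi,v_2)\in Fx_2^2\ti D_2$ and
$\dim R\leq1$.

The $M_0$-modules $M_{23}$ and $\g_3=A_1E$ are isomorphic, and $M_1$ kills $\g_3$. By
Lemma \ref{extend}, an isomorphism between them extends to a $\g$-homomorphism
$\pi\colon M\to M$. By \eqref{ends} it has degree $-20$, so $\pi(\g)=0$ and
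$\dd\pi\in R$. Finally $\dd\pi\neq0$, since otherwise $\pi$ would be a non-zero
derivation vanishing on $\g$, contrary to Lemma \ref{basic}(d).
\end{proof}

\begin{thebibliography}{RUD71}

\bibitem[CE48]{CE} Chevalley C., Eilenberg S. Cohomology theory of Lie groups and Lie
algebras. \emph{Trans. Amer. Math. Soc.} 63 (1948): 85--124.

\bibitem[GER64]{GER} Gerstenhaber M. On the deformation of rings and algebras.
\emph{Ann. of Math.} 79 (1964): 59--103.

\bibitem[GL05]{GL} Grozman P., Leites D. Structures of $G(2)$ type and nonintegrable
distributions in characteristic $p$. \emph{Lett. Math. Phys.} 74 (2005);
arXiv:math/0509400.

\bibitem[KUZ90]{KUZ1} Kuznetsov M. I. On Lie algebras of contact type.
\emph{Commun. Algebra} 18 (1990): 2943--3013.

\bibitem[KUZ91]{KUZ2} Kuznetsov M. I. The Melikyan algebras as Lie algebras of the type
$G_2$. \emph{Commun. Algebra} 19 (1991): 1281--1312.

\bibitem[MEL80]{MEL} Melikian G. M. Simple Lie algebras of characteristic $5$ (Russian).
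\emph{Uspekhi Mat. Nauk} 35 (1980): 203--204.

\bibitem[RUD71]{RUD} Rudakov A. N. Deformations of simple Lie algebras (Russian).
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971): 1113--1119.

\bibitem[STR04]{STR} Strade H. \emph{Simple Lie algebras over fields of positive
characteristic I: Structure theory.} De Gruyter, Berlin, 2004.

\bibitem[VIV1]{VIV1} Viviani F. Infinitesimal deformations of restricted simple Lie
algebras I. arXiv:math/0612861.

\bibitem[VIV2]{VIV2} Viviani F. Infinitesimal deformations of restricted simple Lie
algebras II. arXiv:math/0702499.

\bibitem[VIV3]{VIV3} Viviani F. Deformations of the restricted Melikian Lie algebra.
arXiv:math/0702594, version dated 7 March 2008.

\end{thebibliography}

\end{document}
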